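\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MAV}{\textsf{MAV}}
\newcommand{\MAVone}{\textsf{MAV1}}
\newcommand{\BV}{\textsf{BV}}
\newcommand{\MALL}{\textsf{MALL}}
\newcommand{\cunit}{\mathord{\circ}}
\newcommand{\cpar}{\mathbin{\parr}}
\newcommand{\cseq}{\mathbin{\triangleleft}}
\newcommand{\wwith}{\mathbin{\&}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\step}{\longrightarrow}
\newcommand{\steps}{\longrightarrow^{*}}
\newcommand{\ctx}[1]{\mathcal{C}\{#1\}}
\newcommand{\kctx}[1]{\mathcal{K}\{#1\}}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\wid}{\operatorname{wd}}
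\newcommand{\wgt}{\operatorname{wt}}
\newcommand{\ryes}{\mathit{yes}}
\newcommand{\rno}{\mathit{no}}
\newcommand{\rend}{\mathit{end}}

\title{Imperfect Information in Non-Commutative Logic:\\
Proof Search in \MAV{} is NEXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the complexity of \MAV{}, the propositional system that combines the additives of linear logic with the self-dual non-commutative operator \textit{seq}. Provability in \MAV{}, and in its first-order extension \MAVone{} without function symbols, is stated in the literature to be PSPACE-complete. We prove that provability in \MAV{} is NEXPTIME-complete, so that neither statement can hold unless PSPACE equals NEXPTIME. The cause is that \textit{par}, \textit{seq} and \textit{with} together express games in which two players must answer without seeing each other's question. These three operators suffice for hardness, and every fragment omitting one of them is in PSPACE. To extract independent players from an arbitrary deep inference proof, we interpret the proof in coherence spaces twice, once for each direction of time. Hardness extends to every logic between \MAV{} and its coherence semantics. With recursion, the same phenomenon makes provability undecidable for three finite-state sequential processes in parallel, whether recursion is read inductively or coinductively.
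\end{abstract}

\section{Introduction}

This paper concerns the cost of combining choice with sequential composition in a logic of processes. System \BV{}~\cite{Guglielmi2007} adds to multiplicative linear logic a self-dual non-commutative operator \textit{seq}, which originates in pomset logic~\cite{Retore1997}. Horne's system \MAV{}~\cite{Horne2015} adds the additives to \BV{}. Horne, Tiu, Aman and Ciobanu~\cite{HTAC2019} further add first-order and nominal quantifiers, obtaining \MAVone{}. In these systems processes are formulae. Provability expresses that a collection of processes is compatible, and linear implication expresses refinement or subtyping~\cite{Ciobanu2015}.

Part of the appeal of this programme is that \textit{seq} appears to come at no cost. System \BV{} is NP-complete~\cite{Kahramanogullari2008}, like multiplicative linear logic. Multiplicative-additive linear logic (\MALL{}) is PSPACE-complete~\cite{Lincoln1992}, and the same classification is stated for \MAV{} in~\cite{Horne2015} and for \MAVone{} without function symbols in~\cite[Section~6]{HTAC2019}. Later work has given a mechanised semantic proof of cut elimination for \MAV{}~\cite{Atkey2024}, and has shown that pomset logic differs from \BV{} and is $\Sigma^p_2$-complete~\cite{Nguyen2023}. To our knowledge the complexity of \MAV{} has not been revisited.

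We show that \textit{seq} changes the nature of the additives. In \MALL{} they behave like alternating quantifiers. In \MAV{} they can express the \emph{branching} quantifier of Henkin~\cite{Henkin1961}, that is, statements of the form
\[
\exists f_1\,\exists f_2\,\forall x_1\,\forall x_2.\ C\bigl(x_1,f_1(x_1),x_2,f_2(x_2)\bigr),
\]
where $x_1,x_2$ range over bit strings and $C$ is a circuit. We translate such a statement into a propositional formula of linear size that is provable exactly when the statement is true. This leads to three results.
\begin{itemize}
\item Provability in \MAV{} is NEXPTIME-complete. A fragment is NEXPTIME-complete if it contains \textit{par}, \textit{seq} and \textit{with}, and is in PSPACE otherwise (Theorem~\ref{thm:main}).
\item Hardness cannot be avoided by adding rules that are sound for total cliques in coherence spaces, such as the usual distributivity of sequential composition over choice (Theorem~\ref{thm:robust}).
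\item With recursion, provability is undecidable for the parallel composition of three finite-state sequential processes. This holds for every reading of recursion between finite unfolding and provability up to each finite depth (Theorem~\ref{thm:recursion}).
\end{itemize}

Several ingredients are established. That imperfect information raises alternation from PSPACE to NEXPTIME, and makes unbounded games undecidable, is due to Peterson and Reif~\cite{Peterson1979}; the same phenomenon underlies multi-prover interactive proofs~\cite{Babai1991} and the undecidability of distributed synthesis~\cite{Pnueli1990}. Abramsky~\cite{Abramsky2006} decomposes the branching quantifier by parallel and sequential composition in a game semantics, and \textit{times} and \textit{seq} describe constraints on signalling in causal models~\cite{Simmons2024}. Our semantic tools are Girard's experiments~\cite{Girard1987}, as extended to \textit{seq} by Retor\'e~\cite{Retore2021}, and sets of linkings in the style of Hughes and van Glabbeek~\cite{Hughes2005}. What is new is that propositional provability enforces the independence of the players, and that the rules of \MAV{} realise every pair of independent strategies.

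\medskip\noindent\textbf{Outline.}
Section~\ref{sec:why} recalls \MAV{} and explains what obstructs proof search in polynomial space. Section~\ref{sec:games} embeds games as formulae and states the main theorem with its consequences. Section~\ref{sec:coherence} develops the semantic technique for showing that two choices in a proof are independent. Section~\ref{sec:correct} proves the embedding correct. Section~\ref{sec:search} establishes the matching upper bound and treats recursion. No proof below depends on cut elimination for \MAV{} or \MAVone{}.

\section{Why not polynomial space?}\label{sec:why}

\subsection{The established system \MAV{}}

The syntax and rules of \MAV{} are recalled in Figure~\ref{fig:mav}. We write $P\step Q$ when $P$ is the \emph{conclusion} and $Q$ the \emph{premise} of a rule, so arrows follow proof search. Rules apply in any context $\ctx{\cdot}$ and modulo the congruence $\equiv$. A formula is \textit{provable}, written $\vdash P$, if $P\steps\cunit$. The size $|P|$ is the number of nodes in the syntax tree of $P$.

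\begin{figure}[t]
\[
P ::= \cunit \mid a \mid \co a \mid P\cpar P \mid P\otimes P \mid P\cseq P \mid P\wwith P \mid P\oplus P
\]
\begin{center}
Under $\equiv$, the operators $\cpar$ (\textit{par}), $\otimes$ (\textit{times}) and $\cseq$ (\textit{seq}) are associative with unit $\cunit$,\\
and the first two are commutative. The additives are $\wwith$ (\textit{with}) and $\oplus$ (\textit{plus}).
\end{center}
\[
\begin{array}{rcll}
a\cpar\co a &\step& \cunit & \text{(atomic interaction)}\\[2pt]
P\cpar(Q\otimes S) &\step& (P\cpar Q)\otimes S & \text{(switch)}\\[2pt]
(P\cseq Q)\cpar(U\cseq V) &\step& (P\cpar U)\cseq(Q\cpar V) & \text{(sequence)}\\[2pt]
(P\wwith Q)\cpar S &\step& (P\cpar S)\wwith(Q\cpar S) & \text{(external)}\\[2pt]
(P\cseq Q)\wwith(U\cseq V) &\step& (P\wwith U)\cseq(Q\wwith V) & \text{(medial)}\\[2pt]
\cunit\wwith\cunit &\step& \cunit & \text{(tidy)}\\[2pt]
P\oplus Q &\step& P & \text{(left)}\\[2pt]
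P\oplus Q &\step& Q & \text{(right)}
\end{array}
\]
\caption{System \MAV{}~\cite{Horne2015,HTAC2019}.}\label{fig:mav}
\end{figure}

Following~\cite{HTAC2019}, we exclude idle instances. The two sides of a rule must not be congruent. In \textit{medial}, $P$ and $U$ must not both be congruent to $\cunit$, and likewise $Q$ and $V$. Our lower bounds hold with or without these restrictions.

The \textit{mirror image} of a formula is obtained by swapping the arguments of every \textit{seq}. The mirror image of a derivation is a derivation.

A \textit{killing context}~\cite{Chaudhuri2011,HTAC2019}, in the propositional setting, is built from one or more holes using only $\wwith$. We write $\kctx{P_i : i\in I}$ for the result of filling its holes. The following derivations are standard.

\begin{lemma}\label{lem:derived}
The following hold.
\begin{enumerate}
\item $(P\cseq Q)\cpar R\steps P\cseq(Q\cpar R)$ and $(P\cseq Q)\cpar R\steps(P\cpar R)\cseq Q$.
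\item $(a\cseq P)\cpar(\co a\cseq Q)\steps P\cpar Q$.
\item $\kctx{P_i : i\in I}\cpar R\steps\kctx{P_i\cpar R : i\in I}$, and both formulae are provable if every $P_i\cpar R$ is.
\item $\kctx{P_i\cseq Q_i : i\in I}\steps\kctx{P_i : i\in I}\cseq\kctx{Q_i : i\in I}$, if no $P_i$ or $Q_i$ is congruent to $\cunit$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is \textit{sequence} with a unit, and (2) is \textit{sequence} followed by \textit{atomic interaction}. Items (3) and (4) follow by induction on the killing context, using \textit{external} and \textit{tidy} for (3) and \textit{medial} for (4).
\end{proof}

\subsection{The difficulty with treating branches separately}

A proof in \MALL{} may have exponentially many branches. It can nevertheless be found in polynomial space, since the two premises of a \textit{with} rule can be searched one after the other, and nothing about the first need be remembered during the second.

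In \MAV{} this discipline breaks down, for the following informal reason. Suppose that a subformula $E_1$ contains $n$ occurrences of \textit{with} in parallel. Working inside $E_1$, a proof can expand them into $2^n$ branches, indexed by bit strings $x$, and make a separate choice $f_1(x)$ in each. Suppose that branch $x$ then has the form $u_1\cseq W_{x,f_1(x)}$, for an atom $u_1$. Lemma~\ref{lem:derived}(4) yields
\[
E_1\steps\kctx{u_1,\dots,u_1}\cseq\kctx{W_{x,f_1(x)} : x\in\{0,1\}^n}.
\]
The first factor can interact with the rest of the formula as if it were one atom. The second factor remains in the goal, and it is the entire table of $f_1$.

A second subformula $E_2$ can produce a table for a function $f_2$ in the same way. When the tables eventually meet, \textit{external} compares every row of the first with every row of the second. These $2^{2n}$ comparisons are not independent search problems, since those involving row $x$ all share the earlier choice $f_1(x)$.

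It remains to find a context which leaves a proof no alternative to this behaviour. Since rules apply at any depth, we must exclude every way of moving the branches of $E_2$ above the choices of $E_1$, and conversely.

\section{Embedding Two-Player Games as Formulae}\label{sec:games}

This section defines the embedding and states the main results. The supporting lemmas follow in later sections.

\subsection{A context that separates two players}

Fix distinct atoms $c_1,c_2,u_1,u_2$, and define
\[
A_i=\co{c_i}\cseq\co{u_i},\qquad
T^{\otimes}=A_1\otimes A_2,\qquad
T^{\&}=(A_1\cseq A_2)\wwith(A_2\cseq A_1).
\]

\begin{definition}\label{def:frame}
For formulae $E_1,E_2$ (the \textit{players}), a formula $Q$ (the \textit{referee}) and $T\in\{T^{\otimes},T^{\&}\}$, the \textit{interrogation} is the formula
\[
(c_1\cseq E_1)\cpar(c_2\cseq E_2)\cpar(T\cseq Q).
\]
\end{definition}

Intuitively, $A_i$ starts player $i$ by the signal $c_i$ and waits for the player to commit to an answer by the signal $u_i$. The formula $T^{\otimes}$ keeps the two conversations apart. The formula $T^{\&}$ instead demands that they can be held in either order. Only afterwards does the referee inspect the questions and answers.

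\subsection{The players and the referee}

\begin{definition}
A \textit{game} $\Gamma$ consists of numbers $n,k\geq1$ and a monotone circuit, with binary gates $\wedge$ and $\vee$, an output node $o$, and input nodes
\[
p_{i,j,b}\quad\text{and}\quad r_{i,t}\qquad(i\in\{1,2\},\ 1\leq j\leq n,\ b\in\{0,1\},\ 1\leq t\leq k).
\]
Its size is its number of nodes. A \textit{play} $(x_1,t_1,x_2,t_2)$ consists of questions $x_i\in\{0,1\}^n$ and answers $t_i\in\{1,\dots,k\}$. It makes $p_{i,j,b}$ true exactly when bit $j$ of $x_i$ is $b$, and $r_{i,t}$ true exactly when $t=t_i$. It is \textit{accepted} if $o$ is then true. The game is \textit{winnable} if there are functions $f_1,f_2$ such that $(x_1,f_1(x_1),x_2,f_2(x_2))$ is accepted for all $x_1,x_2$.
\end{definition}

Regard each node $z$ of the circuit as an atom, and let $w$ be a further atom. Let $m(z)$ be the number of wires leaving $z$, plus one if $z=o$. Write $\rel z$ for the \textit{par} of $m(z)$ copies of $z$, which is $\cunit$ if $m(z)=0$. The players are
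\[
E_i=B_{i,1}\cpar\dots\cpar B_{i,n}\cpar(u_i\cseq\rel{r_{i,1}})\cpar\dots\cpar(u_i\cseq\rel{r_{i,k}}),
\]
where
\[
B_{i,j}=\bigl(\rel{p_{i,j,0}}\cpar(w\cseq\rel{p_{i,j,1}})\bigr)\wwith\bigl((w\cseq\rel{p_{i,j,0}})\cpar\rel{p_{i,j,1}}\bigr).
\]
We call the occurrences of $w$ and $u_i$ in $E_i$ \textit{guards}.

A gate $z=y\wedge y'$ has one \textit{clause}, $(\co y\cseq\co{y'})\cseq\rel z$. A gate $z=y\vee y'$ has two clauses, $\co y\cseq\rel z$ and $\co{y'}\cseq\rel z$. In each clause, $\rel z$ is the \textit{head} and what precedes it is the \textit{body}. Let $\Pi$ be the \textit{par} of all clauses. Let $Z$ be the \textit{par} of $2n$ copies of $\co w$, of $k-1$ copies of each of $\co{u_1}$ and $\co{u_2}$, and of $m(z)$ copies of $\co z$ for each $\vee$-gate $z$. The referee is
\[
Q=\Pi\cpar(\co o\cseq Z).
\]
We write $G^{\otimes}_\Gamma$ and $G^{\&}_\Gamma$ for the two interrogations with these players and this referee. Their size is linear in that of $\Gamma$, and $G^{\&}_\Gamma$ contains no operators other than $\cpar$, $\cseq$ and $\wwith$.

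The branches of $B_{i,j}$ are the values of a bit of the question. A player answers by choosing which guard $u_i$ to offer to $A_i$. At that point the true inputs are available, and the false inputs are still guarded. If the clauses can produce $o$, then $Z$ is released and clears away everything that remains.

\subsection{The main theorem and its consequences}

The following is proved in Section~\ref{sec:correct}.

\begin{theorem}[Games as formulae]\label{thm:games}
For every game $\Gamma$, the following are equivalent: $\Gamma$ is winnable; $\vdash G^{\&}_\Gamma$; and $\vdash G^{\otimes}_\Gamma$.
\end{theorem}

The hardness of such games is well known. We record a version with a linear bound on size.

\begin{lemma}\label{lem:hard}
For each language $L\in\mathrm{NTIME}(2^N)$ there is a polynomial-time map taking a word of length $N\geq1$ to a game of size $\Theta(N)$, which is winnable exactly when the word is in $L$. Hence winnability is NEXPTIME-hard.
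\end{lemma}
\begin{proof}
We use the following consequence of~\cite[Theorem~6.1.2]{Borger1997}. There are a finite set $D$, relations $H,V\subseteq D^2$, a constant $d$, and a linear-time map from words of length $N$ to sequences $t_0,\dots,t_{N-1}$ in $D$, with this property. A word is in $L$ exactly when there is a map $f\colon(\mathbb Z/2^{dN}\mathbb Z)^2\to D$ such that $f(l,0)=t_l$ for $l<N$, horizontally adjacent values are in $H$, and vertically adjacent values are in $V$.

Take cells as questions and elements of $D$ as answers. The circuit checks that equal cells receive equal answers; that the answers are in $H$, respectively $V$, if the second cell is the right, respectively upper, neighbour of the first; and that the first answer is $t_l$ if the first cell is $(l,0)$ with $l<N$. The winning pairs are exactly the pairs $(f,f)$ with $f$ as above.

Comparison, increment, and a decoder for $\lceil\log_2N\rceil$ bits need $O(N)$ gates. Computing each gate together with its complement makes the circuit monotone, since the complement of an input is a disjunction of other inputs (we may assume $|D|\geq2$). Finally, $\mathrm{NTIME}(2^N)$ contains a NEXPTIME-complete language, by padding.
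\end{proof}

The main result combines this lower bound with upper bounds established in Section~\ref{sec:search}.

\begin{theorem}[Complexity]\label{thm:main}
Provability in \MAV{} is NEXPTIME-complete. More precisely, let $\mathcal S\subseteq\{\cpar,\otimes,\cseq,\wwith,\oplus\}$. Provability of formulae whose operators are in $\mathcal S$ is NEXPTIME-complete if $\mathcal S$ contains $\cpar$, $\cseq$ and $\wwith$, and is in PSPACE otherwise.
\end{theorem}

\begin{corollary}\label{cor:mav1}
Provability in \MAVone{} without function symbols is NEXPTIME-hard. Neither this problem nor provability in \MAV{} is in PSPACE, unless $\mathrm{PSPACE}=\mathrm{NEXPTIME}$.
\end{corollary}
\begin{proof}
Every rule and equation of \MAVone{} outside \MAV{} requires a quantifier in its conclusion. Hence the two systems have the same derivations from a quantifier-free conclusion.
\end{proof}

Tiu~\cite{Tiu2006} shows that \BV{} has no shallow proof system. One might still hope for a branching calculus for \MAV{} with nested or labelled sequents, and with rules acting at any depth. The next corollary is an obstacle to every such calculus whose sequents remain small.

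\begin{corollary}\label{cor:calculus}
Consider a calculus whose judgements are strings, and whose rules have boundedly many premises and are recognisable in polynomial time. Suppose that the formulae it derives are exactly the theorems of \MAV{}, and that each theorem has a derivation in which every judgement has polynomial length. Then $\mathrm{EXPTIME}=\mathrm{NEXPTIME}$.
\end{corollary}
\begin{proof}
There are exponentially many judgements within the bound. Those derivable within the bound can be computed by saturation in deterministic exponential time.
\end{proof}

The final corollary needs no complexity assumption. A \textit{proof system} is meant in the sense of Cook and Reckhow~\cite{Cook1979}: any sound and complete notion of proof that can be checked in polynomial time. It may thus use cut, abbreviations or sharing.

\begin{corollary}\label{cor:size}
For every proof system for \MAV{} there are $\varepsilon>0$ and arbitrarily large theorems $P$ having no proof shorter than $2^{\varepsilon|P|}$.
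\end{corollary}
\begin{proof}
By the nondeterministic time hierarchy~\cite{Seiferas1978}, some language $L$ is in $\mathrm{NTIME}(2^N)$ but not in $\mathrm{NTIME}(2^{N/2})$. Lemma~\ref{lem:hard} and Theorem~\ref{thm:games} reduce $L$ to formulae of size $\Theta(N)$. If all large theorems had proofs shorter than $2^{\varepsilon|P|}$, guessing and checking a proof would accept $L$ in time $2^{O(\varepsilon N)}N^{O(1)}$. For small $\varepsilon$ this is a contradiction.
\end{proof}

Proposition~\ref{prop:bound} shows that the rules of Figure~\ref{fig:mav} already achieve size $2^{O(|P|)}$.

\section{The Coherence Technique for Separating Choices}\label{sec:coherence}

This section associates with each proof a family of linkings, one for each way of resolving the \textit{with} operators. Any two members of the family satisfy a constraint expressed in three-valued arithmetic. The constraint is strong enough to show that one choice does not depend on another, without any analysis of the order of rules in the proof.

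\subsection{Slices, strategies and experiments}

Here formulae are syntax trees. An \textit{occurrence} is a leaf labelled by an atom or a co-atom.

\begin{definition}
A \textit{scenario} for $P$ selects one argument of every $\wwith$-node. A \textit{resolution} of $P$ keeps the root, both arguments of each kept $\cpar$-, $\otimes$- or $\cseq$-node, and exactly one argument of each kept additive node. A \textit{slice} is a resolution with a partition of its occurrences into \textit{links}, each consisting of an atom and its co-atom. The two ends of a link are \textit{partners}. A \textit{strategy} $\theta$ assigns to each scenario $\alpha$ a slice $\theta(\alpha)$ that agrees with $\alpha$ at every $\wwith$-node it keeps.
\end{definition}

We interpret the multiplicative operators on the ordered set $\{-1,0,1\}$. Each has unit $0$ and is idempotent. It remains to give the value on the arguments $-1$ and $1$, in either order. For $\cpar$ it is $1$, and for $\otimes$ it is $-1$. For $\cseq$ there are two readings: the value is the first argument in the \textit{forward} reading, and the second argument in the \textit{backward} reading. All these operations are associative and monotone, and $\cpar$ and $\otimes$ are commutative.

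\begin{lemma}\label{lem:arith}
In both readings, $p\cpar(q\otimes s)\geq(p\cpar q)\otimes s$ and $(p\cseq q)\cpar(u\cseq v)\geq(p\cpar u)\cseq(q\cpar v)$.
\end{lemma}
\begin{proof}
The first is an equality if $s=0$, and its right side is $-1$ if $s=-1$. If $s=1$, its left side is $1$ unless $q=-1$ and $p\leq0$, in which case its right side is $-1$.

For the second, take the forward reading. If $p$ or $u$ is $1$, the left side is $1$. If $p=u=0$, the two sides are equal. Otherwise the right side is $-1$. The backward reading is symmetric.
\end{proof}

A \textit{coherence space} is a set $X$ of tokens with a symmetric function $\kappa\colon X^2\to\{-1,0,1\}$ that vanishes exactly on the diagonal. An \textit{experiment} on a slice assigns a token to each link, and thereby to each occurrence kept by the slice.

Given experiments on two slices of $P$, call a node \textit{common} if both slices keep it. The \textit{value} $[N]$ of a common node $N$ is defined as follows.
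\begin{itemize}
\item The unit has value $0$. An occurrence that receives tokens $x$ and $y$ has value $\kappa(x,y)$ if it is an atom, and $-\kappa(x,y)$ if it is a co-atom.
\item A multiplicative node applies its operation to the values of its arguments.
\item An additive node at which the slices keep the same argument has the value of that argument. If they keep different arguments, the value is $1$ for $\wwith$ and $-1$ for $\oplus$.
\end{itemize}

\begin{definition}
A strategy $\theta$ for $P$ is \textit{forward coherent} if $[P]\geq0$ in the forward reading, for every coherence space, all scenarios $\alpha,\beta$ (possibly equal), and all experiments on $\theta(\alpha)$ and $\theta(\beta)$. \textit{Backward coherence} is defined likewise.
\end{definition}

Forward coherence says that the results of the experiments form a clique in the usual interpretation of $P$~\cite{Girard1987,Retore2021}. Having a slice for every scenario is a totality condition, in the spirit of the resolution condition of~\cite{Hughes2005}. Taking mirror images exchanges the two kinds of coherence.

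\subsection{Every proof yields a coherent strategy}

It matters in the following that one strategy serves for both readings.

\begin{proposition}[Soundness]\label{prop:sound}
If $\vdash P$, then $P$ has a strategy that is both forward and backward coherent.
\end{proposition}
\begin{proof}
We use induction on the derivation. The unit has the empty slice, with value $0$. The congruence leaves occurrences and additive nodes, and their nesting, unchanged, and it preserves values by the monoid laws.

Consider a step $\ctx L\step\ctx R$, and let $\theta'$ be a strategy for $\ctx R$ that is coherent in both readings. Each occurrence or additive node of $\ctx R$ has an \textit{origin} in $\ctx L$. For a node of the context, or of a formula substituted for a letter of the rule, this is the node of which it is a copy. For a $\wwith$ displayed in the premise of \textit{external} or \textit{medial}, it is the $\wwith$ displayed in the conclusion. A scenario $\alpha$ for $\ctx L$ induces a scenario $\alpha'$ for $\ctx R$, in which each $\wwith$-node selects the same side as its origin.

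Define $\theta(\alpha)$ from $\theta'(\alpha')$ as follows. Resolve the context in the same way. If the hole is kept, resolve a displayed $\wwith$ of $L$ according to $\alpha$, and a displayed $\oplus$ according to the rule. A letter of the rule is then kept in $L$ exactly when a copy of it is kept in $R$, and this copy is unique. For \textit{medial} this uses the fact that $\alpha'$ selects the same side at both displayed nodes. Resolve each kept letter as its copy is resolved. Transport the links along origins. For \textit{atomic interaction} in a kept hole, also link the two displayed occurrences. This defines a strategy $\theta$, without reference to a reading.

Experiments on $\theta(\alpha)$ and $\theta(\beta)$ induce experiments on $\theta'(\alpha')$ and $\theta'(\beta')$. It suffices to show $[\ctx L]\geq[\ctx R]$ in each reading. If the hole is not common, the two values are equal. Otherwise, by monotonicity, it suffices to show $[L]\geq[R]$.
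\begin{itemize}
\item For \textit{atomic interaction}, $[L]=v\cpar(-v)\geq0=[R]$ for some $v$.
\item For \textit{switch} and \textit{sequence}, apply Lemma~\ref{lem:arith}.
\item For \textit{left} and \textit{right}, $[L]=[R]$.
\item For \textit{external}, \textit{medial} and \textit{tidy}, if $\alpha$ and $\beta$ differ at the displayed $\wwith$ of $L$, then $[L]=1$. If they agree there, both slices of $R$ keep the same copies of the same letters, and $[L]=[R]$.\qedhere
\end{itemize}
\end{proof}

\subsection{Probes and the independence lemma}

We need only one coherence space. Its tokens are $*$, $+$ and $-$, with $\kappa(*,+)=1$, $\kappa(*,-)=-1$ and, say, $\kappa(+,-)=1$. Given two slices, we start from the experiments assigning $*$ to all links, so that all common occurrences have value $0$. We then change a few tokens, as follows.

\begin{lemma}[Probes]\label{lem:probe}
Let $q$ be a common occurrence of slices $s$ and $s'$. By changing tokens only on links for the atom of $q$, we can give $q$ the value $-1$ in such a way that:
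\begin{enumerate}
\item if $q$ has the same partner in both slices, then that partner has value $1$ and all other common occurrences have value $0$;
\item if $q$ has different partners, then all common occurrences have value at most $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the token $-$ if $q$ is an atom, and $+$ if it is a co-atom. Let $p$ be the partner of $q$ in $s$, and put $x$ on their link in $s$. This proves (1).

For (2), if $s'$ keeps $p$, also put $x$ on the link of $p$ in $s'$, whose other end is some $q'\neq q$. Then $q$ still has value $-1$ and $p$ has value $0$. The occurrence $q'$ has the same label as $q$. If it is common, it carries $*$ in $s$ and $x$ in $s'$, and so has value $-1$.
\end{proof}

We call this \textit{probing} $q$. Probes for different atoms affect different links, and so can be combined. To evaluate the result we use the following observation, which holds because all multiplicative operations coincide with the minimum on $\{-1,0\}$.
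\begin{quote}
$(\dagger)$ Suppose that, within a common subformula $N$, all common occurrences have value at most $0$ and the slices agree at all common $\wwith$-nodes. Then $[N]\leq0$. If moreover some common occurrence in $N$ has value $-1$, or the slices differ at some common $\oplus$-node of $N$, then $[N]=-1$.
\end{quote}

\begin{lemma}\label{lem:par}
In a slice of a forward coherent strategy, the least common ancestor of two partners is a $\cpar$-node.
\end{lemma}
\begin{proof}
Otherwise it is a $\otimes$- or $\cseq$-node. Compare the slice with itself, and probe the partner in the left argument. That node then has value $-1$. All occurrences outside it have value $0$, so the root has value $-1$, a contradiction.
\end{proof}

Now consider an interrogation $(c_1\cseq E_1)\cpar(c_2\cseq E_2)\cpar(T\cseq Q)$, with arbitrary players and referee. Each slice keeps exactly one copy of $A_i$ in $T$. We call the occurrence of $\co{u_i}$ in that copy the \textit{$i$-th marker}. A slice is \textit{proper} if, for $i=1,2$, the displayed $c_i$ is linked to the $\co{c_i}$ in that copy.

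\begin{lemma}[Independence]\label{lem:indep}
Let $\theta$ be a strategy for an interrogation, and let $\alpha,\beta$ be scenarios such that $\theta(\alpha)$ and $\theta(\beta)$ are proper.
\begin{enumerate}
\item Suppose that $\theta$ is forward coherent and that $\alpha,\beta$ agree on $E_i$. If $T=T^{\&}$, suppose also that both select the branch of $T$ beginning with $A_i$. Then the $i$-th marker has the same partner in both slices.
\item Suppose that $\theta$ is backward coherent and that $\alpha,\beta$ agree on $E_1$, $E_2$ and $Q$. Then both slices resolve $Q$ in the same way, and each occurrence kept in $Q$ has the same partner in both.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $i=1$, the other case being symmetric, and suppose that the partners differ. Probe the first marker and the displayed $c_2$. The only common occurrence with value $1$ is the $\co{c_2}$ in $T$. We evaluate the three components in the forward reading.

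First, $[c_1\cseq E_1]\leq0$ by $(\dagger)$. Second, $[c_2\cseq E_2]=-1$, whatever the value of $E_2$, because $[c_2]=-1$. Third, $[A_1]=-1$, so both $[A_1]\otimes[A_2]$ and $[A_1]\cseq[A_2]$ equal $-1$. Thus $[T]=-1$, and $[T\cseq Q]=-1$ whatever the value of $Q$. The root therefore has value $-1$, a contradiction.

(2) If the resolutions of $Q$ differ, they differ at a common $\oplus$-node, and we use no probe. If they agree but some occurrence in $Q$ has different partners, we probe that occurrence. In either case $(\dagger)$ gives $[c_i\cseq E_i]\leq0$ for $i=1,2$, and $[Q]=-1$. In the backward reading $[T\cseq Q]=-1$, whatever the value of $T$. Again the root has value $-1$.
\end{proof}

For $T^{\&}$, the first part says that a player who is interrogated first cannot use the other's question. The second part says that what the referee receives does not depend on who is interrogated first. Together they isolate both players.

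\section{Correctness of the Embedding}\label{sec:correct}

\subsection{From winning functions to proofs}

\begin{lemma}[Assembly]\label{lem:assembly}
Suppose that $E_i\steps U_i\cseq W_i$ for $i=1,2$, where $U_i$ is a killing context filled with copies of $u_i$. If $\vdash W_1\cpar W_2\cpar Q$, then both interrogations with players $E_1,E_2$ and referee $Q$ are provable.
\end{lemma}
\begin{proof}
By the hypothesis and two applications of \textit{sequence}, the interrogation rewrites to
\[
\bigl((c_1\cseq U_1)\cpar(c_2\cseq U_2)\cpar T\bigr)\cseq(W_1\cpar W_2\cpar Q).
\]
It remains to prove the first factor. Each $F_i=(c_i\cseq U_i)\cpar A_i$ is provable, by Lemma~\ref{lem:derived}(2) and (3). If $T=T^{\otimes}$, two applications of \textit{switch} take the first factor to $F_1\otimes F_2$. If $T=T^{\&}$, then \textit{external} and Lemma~\ref{lem:derived}(1) take it to $(F_1\cseq F_2)\wwith(F_2\cseq F_1)$. Both are provable.
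\end{proof}

Fix a game $\Gamma$, with players and referee as in Section~\ref{sec:games}. For a question $x$ and an answer $t$, let $W_{i,x,t}$ be the \textit{par} of the following formulae: the branch of each $B_{i,j}$ selected by bit $j$ of $x$; the formula $\rel{r_{i,t}}$; and $u_i\cseq\rel{r_{i,t'}}$ for every $t'\neq t$.

\begin{lemma}\label{lem:accept}
If the play $(x_1,t_1,x_2,t_2)$ is accepted, then $\vdash W_{1,x_1,t_1}\cpar W_{2,x_2,t_2}\cpar Q$.
\end{lemma}
\begin{proof}
The formula is a \textit{par} of components. These are $\rel z$ for each true input $z$, a guarded $\rel z$ for each false input, the clauses, and $\co o\cseq Z$. By Lemma~\ref{lem:derived}(2), a clause can be \textit{fired}: its body is cancelled against atoms that are components, and its head is released. There are exactly $m(z)$ occurrences of $\co z$ in the bodies and the displayed $\co o$ together. So, once a copy of $\rel z$ is released, there are enough atoms for all of them.

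First fire, in topological order, each clause whose body mentions only true nodes. This releases $\rel z$ for every true gate $z$. Since $o$ is true, we can cancel $\co o$ and release $Z$. The co-atoms $\co w$, $\co{u_1}$ and $\co{u_2}$ in $Z$ exactly cancel the guards, which releases the false inputs. Now fire all remaining clauses in topological order.

Each input and each $\wedge$-gate $z$ has had $\rel z$ released once, and these atoms are all consumed. Each $\vee$-gate has had $\rel z$ released twice, and the $m(z)$ remaining atoms cancel the copies of $\co z$ in $Z$. Only the unit remains.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Gamma$ is winnable, then $\vdash G^{\&}_\Gamma$ and $\vdash G^{\otimes}_\Gamma$.
\end{lemma}
\begin{proof}
Let $f_1,f_2$ be winning functions. Repeated use of \textit{external} within $E_i$ produces a killing context with one hole for each question $x$. In that hole, apply Lemma~\ref{lem:derived}(1) to move all other components behind the guard of $\rel{r_{i,f_i(x)}}$. Then apply Lemma~\ref{lem:derived}(4), noting that $W_{i,x,t}$ contains $w$ and so is not a unit. This gives
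\[
E_i\steps\kctx{u_i\cseq W_{i,x,f_i(x)} : x\in\{0,1\}^n}\steps\kctx{u_i,\dots,u_i}\cseq W_i,
\]
where $W_i=\kctx{W_{i,x,f_i(x)} : x\in\{0,1\}^n}$. By Lemma~\ref{lem:accept} and two uses of Lemma~\ref{lem:derived}(3), we have $\vdash W_1\cpar W_2\cpar Q$. Lemma~\ref{lem:assembly} completes the proof.
\end{proof}

\subsection{From coherent strategies to winning functions}

Every slice of $G^{\&}_\Gamma$ or $G^{\otimes}_\Gamma$ is proper, since it keeps just one $c_i$ and one $\co{c_i}$. It also determines a play. The question $x_i$ is given by the branches kept in $E_i$. The answer $t_i$ is the index $t$ such that the $i$-th marker is linked to the guard of $\rel{r_{i,t}}$. All other kept guards are necessarily linked into $Z$.

\begin{lemma}\label{lem:play}
The play determined by any slice of a forward coherent strategy for $G^{\&}_\Gamma$ or $G^{\otimes}_\Gamma$ is accepted.
\end{lemma}
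\begin{proof}
Suppose that $o$ is false. We follow links backwards through the circuit. Let $z_0=o$, and let $q_0$ be the displayed $\co o$ in $\co o\cseq Z$.

Suppose that $q_j$ is an occurrence of $\co{z_j}$, where $z_j$ is false. Its partner $p_j$ lies in a copy of $\rel{z_j}$. If $z_j$ is a gate, this copy is the head of a clause. As $z_j$ is false, the body of that clause mentions a false node $z_{j+1}$, and we let $q_{j+1}$ be that occurrence. Since the circuit is acyclic, we reach a false input $z_l$. The copy of $\rel{z_l}$ containing $p_l$ is guarded, and we let $q_{l+1}$ be its guard. Since $z_l$ is false, the partner $p_{l+1}$ of this guard is not a marker, so it lies in $Z$.

The occurrences $q_0,\dots,q_{l+1}$ involve different atoms. Compare the slice with itself and probe all of them. The $q_j$ have value $-1$, the $p_j$ have value $1$, and all other occurrences have value $0$.

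Consider the clauses visited, the guarded copy of $\rel{z_l}$, and $\co o\cseq Z$. These are disjoint subformulae which contain all the $q_j$ and $p_j$. Each is a \textit{seq} whose left argument contains some $q_j$ and no $p_j$, and so each has value $-1$ in the forward reading. Hence the root has value $-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extract}
If $G^{\otimes}_\Gamma$ has a forward coherent strategy, or $G^{\&}_\Gamma$ has a strategy that is both forward and backward coherent, then $\Gamma$ is winnable.
\end{lemma}
\begin{proof}
A scenario for $G^{\otimes}_\Gamma$ is a pair of questions $(x_1,x_2)$. By Lemma~\ref{lem:indep}(1), the answer $t_i$ in the corresponding slice is a function of $x_i$ alone. By Lemma~\ref{lem:play}, these two functions win.

A scenario for $G^{\&}_\Gamma$ is a triple $(x_1,x_2,\iota)$, where $\iota\in\{1,2\}$ selects the branch of $T^{\&}$ beginning with $A_\iota$. Write $t_i(x_1,x_2,\iota)$ for the answers. The guard that determines $t_i$ is the only guard $u_i$ not linked into $Q$. Hence, by Lemma~\ref{lem:indep}(2), $t_i$ does not depend on $\iota$. By Lemma~\ref{lem:indep}(1), $t_i(x_1,x_2,i)$ depends only on $x_i$. So $t_i$ is again a function of $x_i$, and Lemma~\ref{lem:play} applies.
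\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
If $\Gamma$ is winnable, both formulae are provable by Lemma~\ref{lem:complete}. If either is provable, then $\Gamma$ is winnable by Proposition~\ref{prop:sound} and Lemma~\ref{lem:extract}.
\end{proof}

\subsection{Discussion on alternative systems of rules}

One might suspect that the lower bound is an accident of the rules of \MAV{}, and that a more generous system would be easier. Let $\mathsf{Coh}$ be the set of formulae that have a forward coherent strategy. By Retor\'e's semantic characterisation of proof nets~\cite[Theorem~8]{Retore2021}, its formulae without additives or units are the theorems of pomset logic.

\begin{theorem}\label{thm:robust}
Every set of formulae that contains the theorems of \MAV{} and is contained in $\mathsf{Coh}$ is NEXPTIME-hard.
\end{theorem}
\begin{proof}
If $\Gamma$ is winnable, then $G^{\otimes}_\Gamma$ is a theorem of \MAV{}. If not, then $G^{\otimes}_\Gamma\notin\mathsf{Coh}$ by Lemma~\ref{lem:extract}. Now apply Lemma~\ref{lem:hard}.
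\end{proof}

\noindent\textbf{Distributivity.}
Process algebra suggests adding the rule $(P\wwith Q)\cseq S\step(P\cseq S)\wwith(Q\cseq S)$. The case for \textit{external} in Proposition~\ref{prop:sound} applies to this rule in the forward reading, because $1\cseq s=1$. The extended system is therefore still NEXPTIME-hard.

\medskip\noindent\textbf{A small example.}
In the game associated with the CHSH inequality~\cite{Clauser1969}, questions and answers are bits, and the answers must differ exactly when both questions are $1$. Adding the four constraints modulo $2$ shows that this game is not winnable. So $G^{\&}_\Gamma$ is not provable.

However, it becomes provable if $T^{\&}$ is replaced by either of its branches. For $A_1\cseq A_2$, we first let player $1$ commit to the constant answer $0$ and cancel $A_1$. The table $W_1$ is then at top level. After applying \textit{external} to it, we may choose the answers of player $2$ separately for each $x_1$. The two branches are thus provable only by incompatible choices, which \MAV{} cannot reconcile.

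\section{Complexity and Decidability of Proof Search}\label{sec:search}

\subsection{An exponential bound on derivations}

Membership in NEXPTIME is stated for all of \MAVone{} in~\cite[Section~6]{HTAC2019}, with a brief justification that counts atomic interactions. Since \textit{medial} introduces units and duplicates \textit{with}, we give a full argument for \MAV{} that bounds all rules.

\begin{proposition}\label{prop:bound}
Let $P$ contain $h$ occurrences of $\wwith$, and let $N=2^{h+1}|P|$. Every derivation with conclusion $P$ has $O(N^6)$ steps. Every formula in it has size $O(N^2)$, once redundant units are removed.
\end{proposition}
\begin{proof}
Call occurrences and additive nodes \textit{essential}. A \textit{tip} is an essential node with no essential node below it. A formula has no tips exactly when it is congruent to $\cunit$. Call \textit{atomic interaction}, \textit{tidy}, \textit{left} and \textit{right} the \textit{erasing} rules.

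\smallskip\noindent\textbf{Widths.}
Let units, atoms and co-atoms have width $1$. Put
\[
\wid(A\cpar B)=\wid(A)\wid(B),\qquad\wid(A\wwith B)=\wid(A)+\wid(B),
\]
and take the maximum for $\otimes$, $\cseq$ and $\oplus$. No rule increases width. For \textit{external} it is preserved, and for the erasing rules the claim is clear. For \textit{switch}, \textit{sequence} and \textit{medial} it amounts to the following inequalities between positive integers:
\begin{gather*}
\max(pq,s)\leq p\max(q,s),\qquad\max(pu,qv)\leq\max(p,q)\max(u,v),\\
\max(p+u,q+v)\leq\max(p,q)+\max(u,v).
\end{gather*}
By induction on formulae, $\wid(P)\leq2^h$. So throughout the derivation each path from the root has fewer than $2^h$ nodes labelled $\wwith$. It also has at most $|P|$ nodes labelled $\oplus$, since no rule increases the greatest number of these on a path.

\smallskip\noindent\textbf{Sources.}
For each step, we assign to each tip of the premise a tip of the conclusion, its \textit{source}. This is its origin, as in Proposition~\ref{prop:sound}, whenever the origin is a tip. By the exclusion of idle instances, the $\wwith$-nodes displayed in the premises of \textit{external} and \textit{medial} are never tips. So the only remaining case is an additive node that becomes a tip through an erasing step below it. Its source is chosen among the erased tips.

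The source map is injective for erasing rules, and bijective for \textit{switch}, \textit{sequence} and \textit{medial}. For \textit{external}, each tip of $S$ is the source of two tips, there is at least one such tip, and every other tip is the source of at most one.

\smallskip\noindent\textbf{A measure for external.}
The \textit{weight} $\wgt(q)$ of a tip is the product, over all $\cpar$-nodes above $q$, of the width of the argument not containing $q$. We claim that the tips with source $q$ have total weight at most $\wgt(q)$.

For tips outside the rewritten subformula this holds because widths do not increase. A newly formed tip retains only some of the factors of its source. Inside the rewritten subformula, \textit{switch} and \textit{sequence} decrease or drop a factor, or leave it unchanged, while \textit{medial}, \textit{left} and \textit{right} change no factor. For \textit{external}, the factor $\wid(P)+\wid(Q)$ of a tip of $S$, in the notation of Figure~\ref{fig:mav}, is divided between its two copies. This proves the claim.

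Hence $\Phi=\sum_q(2\wgt(q)-1)$ never increases, and it strictly decreases at each \textit{external} step. Initially each weight is at most $2^h$, being a product of widths of disjoint subformulae. So $\Phi\leq N$ throughout, and there are always at most $N$ tips. Each essential node lies on a path from the root to a tip, so there are $O(N^2)$ of them. This gives the bound on size.

\smallskip\noindent\textbf{A measure for the other rules.}
For each pair of distinct tips, count their common $\wwith$-ancestors, and add one if their least common ancestor is a $\cpar$-node. Let $\Psi\leq N^3$ be the sum over all pairs. Like $\Phi$, it is invariant under $\equiv$.

For rules other than \textit{external}, no pair contributes more than the pair of its sources. A \textit{switch} or \textit{sequence} step that is not idle changes the least common ancestor of some pair from $\cpar$ to $\otimes$ or $\cseq$. In a \textit{medial} step there is a tip in $P$ or $U$ and a tip in $Q$ or $V$, and these lose a common $\wwith$-ancestor. So these three rules strictly decrease $\Psi$.

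Thus $(\Phi,\Psi)$ never increases lexicographically, and it decreases at each non-erasing step. There are therefore $O(N^4)$ such steps. Each erasing step removes an essential node, so there are $O(N^2)$ erasing steps in a row. The bound on length follows.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bound}, a proof can be guessed and checked in exponential time; congruence is checked by removing units, flattening and sorting. Hardness for $\{\cpar,\cseq,\wwith\}$ follows from Lemma~\ref{lem:hard} and Theorem~\ref{thm:games}, using $G^{\&}_\Gamma$. Three kinds of fragment remain.

Without \textit{with}, Proposition~\ref{prop:bound} applies with $h=0$, so the problem is in NP.

Without \textit{seq}, a formula is provable exactly when it is provable in \MALL{} with binary and nullary mix, with $\cunit$ as the multiplicative unit. Indeed, replacing $\cseq$ by $\cpar$ turns every rule and equation of \MAV{} into a valid implication of that logic. Conversely, \MAV{} simulates each of its cut-free sequent rules. Cut-free sequent proofs can be taken to have polynomial depth, so the problem is in PSPACE, as in~\cite{Lincoln1992}.

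Without \textit{par}, evaluate the formula as a Boolean expression. Read $\cunit$ as true, atoms and co-atoms as false, $\oplus$ as disjunction, and the other operators as conjunction. A true formula is provable by \textit{left}, \textit{right} and \textit{tidy}. For a false formula, take a scenario selecting a false argument of every false $\wwith$-node. Each resolution agreeing with it keeps an occurrence. By Proposition~\ref{prop:sound} and Lemma~\ref{lem:par}, the formula is not provable.
\end{proof}

\subsection{Undecidability for finite-state processes}

Unrestricted fixed points are expected to make proof search undecidable~\cite[Section~6]{HTAC2019}. For protocols, the natural remedy is to permit only a fixed number of finite-state participants. When sequential composition is limited to prefixing, there is an algorithmic proof theory of recursive sessions~\cite{Horne2020}. We show that three participants with one general \textit{seq} each suffice for undecidability.

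\textit{Regular terms} are given by
\[
R ::= \cunit\mid X\mid a\cseq R\mid\co a\cseq R\mid R\wwith R\mid R\oplus R.
\]
The variables are defined by finitely many equations $X=R_X$, where $R_X\not\equiv\cunit$ and each variable in $R_X$ lies under a prefix. A \textit{finite-state system} consists of such equations and an expression
\[
(R_1\cseq R_1')\cpar(R_2\cseq R_2')\cpar(R_3\cseq R_3')
\]
in which the $R_i$ and $R'_i$ are regular terms.

\begin{definition}
A finite-state system is \textit{inductively provable} if it rewrites to $\cunit$ using the rules of \MAV{} and the unfolding rules $X\step R_X$. A \textit{$d$-approximant} is a formula obtained by simultaneously unfolding all variables $d$ times, and then replacing each remaining occurrence of a variable by an arbitrary formula. The system is \textit{approximately provable} if for every $d$ it has a provable $d$-approximant.
\end{definition}

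The second notion is a generous coinductive reading, since anything may be assumed beyond depth $d$. It includes the first. Indeed, the unfoldings in a finite proof can be made in advance, so all sufficiently deep unfoldings are provable with their variables replaced by an atom. Moreover, a deep approximant is also a $d$-approximant for each smaller $d$.

\begin{theorem}\label{thm:recursion}
No decidable set of finite-state systems contains all inductively provable systems and only approximately provable systems.
\end{theorem}
\begin{proof}
Consider deterministic two-counter machines, started with empty counters, that have an accepting and a rejecting halting state. These simulate Turing machines~\cite{Minsky1967}, so no decidable set contains all machines that accept and no machine that rejects. For each machine we construct a system that is inductively provable if the machine accepts, and is not approximately provable if it rejects.

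\smallskip\noindent\textbf{Codes.}
Let the states be $0,\dots,K-1$, with initial state $0$. Code state $q$ with counters $l,l'$ by $q+Kv$, where $v=2^l3^{l'}$. The initial code is $K$. An instruction may test whether $v$ is divisible by $2$ or $3$, and it multiplies $v$ by one of $1,2,3,\frac12,\frac13$. In this way it defines a successor $g(q+Kv)$ for every non-halting $q$ and every $v\geq1$. Distinguishing cases on $q$ and on $v$ modulo $6$, the graph of $g$ is a finite union of \textit{pieces}
\[
\{(\lambda j+\mu,\ \lambda'j+\mu') : j\in\mathbb N\},\qquad\lambda,\lambda'\geq1,\quad\mu,\mu'\geq0.
\]

\smallskip\noindent\textbf{The players.}
For $i=1,2$, define
\[
X_i=(\rend_i\cseq u_i)\oplus\Bigl(\bigl((\ryes_i\cseq u_i)\oplus(\rno_i\cseq u_i)\bigr)\wwith(a_i\cseq X_i)\Bigr).
\]
A \textit{report} of player $i$ is a word $a_i^mz$, where $z\in\{\ryes_i,\rno_i,\rend_i\}$. The report $a_i^m\ryes_i$ \textit{asserts} $m$. The report $a_i^m\rno_i$ \textit{denies} $m$, and $a_i^m\rend_i$ denies every number from $m$ onwards.

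\smallskip\noindent\textbf{The referee.}
For each $i$ we have the following \textit{tests} on a pair of reports, with one test of kind (c) for each piece.
\begin{enumerate}
\item[(a)] Report $i$ does not deny $K$.
\item[(b)] Report $i$ asserts no number congruent to the rejecting state modulo $K$.
\item[(c)] There is no $j$ such that report $i$ asserts $\lambda j+\mu$ and the other report denies $\lambda'j+\mu'$.
\end{enumerate}
Each test is decided by a deterministic finite automaton that reads both reports completely from left to right, its state determining which report it reads next. This is clear for (a) and (b).

For (c), number the letters from $0$. In round $j$, the automaton reads report $i$ up to position $\lambda j+\mu$ and the other up to position $\lambda'j+\mu'$, skipping a report that has finished. There is a violation if the first of these positions holds $\ryes$, and either the second holds $\rno$ or the other report has already shown $\rend$. The automaton gives its verdict after the first round by which both reports have finished. Rounds have bounded length, so finite memory suffices.

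For each state $Y$ that reads report $i$, introduce an equation defining $Y$ as the $\oplus$ of the four terms $\co z\cseq Y_z$, for $z\in\{a_i,\ryes_i,\rno_i,\rend_i\}$. Here $Y_z$ is the next reading state, or $\cunit$ if the test has been passed, or a fresh atom $\mathit{fail}$ if it has been failed. Let $Q$ be the $\wwith$ of the initial states of all tests. Let $T'$ be the mirror image of $T^{\&}$. Up to $\equiv$, the following is a finite-state system:
\[
(X_1\cseq c_1)\cpar(X_2\cseq c_2)\cpar(Q\cseq T').
\]
It has the form of the mirror image of an interrogation.

\smallskip\noindent\textbf{If the machine accepts.}
Let $O$ be the finite set of codes in its run, and $M=\max O$. For $m\leq M$, let $z_m$ be $\ryes$ if $m\in O$ and $\rno$ otherwise. Omitting the index $i$, define
\[
W^{M+1}=\rend,\qquad U^{M+1}=u,\qquad W^m=z_m\wwith(a\cseq W^{m+1}),\qquad U^m=u\wwith U^{m+1}.
\]
We have $X\steps W^m\cseq U^m$ for each $m\leq M+1$, by downward induction. The base case selects the left summand. The inductive step ends with \textit{medial}:
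\[
X\steps(z_m\cseq u)\wwith(a\cseq X)\steps(z_m\cseq u)\wwith(a\cseq W^{m+1}\cseq U^{m+1})\step W^m\cseq U^m.
\]
The reports spelled by the branches of $W^0$ assert only members of $O$ and deny only non-members. So every pair of them passes every test.

It follows that $W_1^0\cpar W_2^0\cpar Q\steps\cunit$. To see this, treat each test separately by Lemma~\ref{lem:derived}(3), and follow its automaton. When the current state reads report $i$, apply \textit{external} to the leading $\wwith$, if any, of what remains of $W_i^0$. In each branch, unfold the state, select the matching summand and cancel the letter. Every branch ends with both reports consumed and the test passed. The mirror image of Lemma~\ref{lem:assembly}, whose proof is unaffected by the unfolding rules, now shows that the system is inductively provable.

\smallskip\noindent\textbf{If the machine rejects.}
Let $M$ be the greatest code in its run, and $d=2M+3$. Suppose that some $d$-approximant is provable, and let $\theta$ be the strategy given by Proposition~\ref{prop:sound}.

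We use scenarios $(m_1,m_2,\eta,\iota)$ with $m_1,m_2\leq M$. In the unfolding of $X_i$, such a scenario selects the right argument at the first $m_i$ of the $\wwith$-nodes, and the left argument at the others. It selects the test $\eta$ in $Q$, and the mirror image of the branch beginning with $A_\iota$ in $T'$. Within the substituted formulae it always selects the left argument.

In the corresponding slice, player $i$ keeps no substituted formula. It keeps a report of at most $M+1$ letters, which asserts or denies $m_i$, followed by one occurrence of $u_i$. This occurrence determines the report.

The referee keeps no substituted formula either. Otherwise it would keep $d$ co-atoms of report letters as prefixes of that formula. By Lemma~\ref{lem:par}, their partners would lie in the players, which keep at most $2M+2$ report letters.

The slice is therefore proper, and it does not keep $\mathit{fail}$, which would have no partner. So the resolution of $Q$ spells a run of the automaton for $\eta$ that passes the test on some pair of reports. The links show that this pair has the same number of each letter as the pair kept by the players. Hence the two pairs are equal.

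As $\theta$ is coherent in both readings, we may apply the mirror image of Lemma~\ref{lem:indep}. By part (2), the resolution of $Q$, and hence the pair of reports, does not depend on $\iota$. By part (1), for $\iota=i$ the report of player $i$ depends only on $m_i$. Thus there are reports $\rho_i(m)$, for $m\leq M$, such that $\rho_i(m)$ asserts or denies $m$, and every pair $(\rho_1(m_1),\rho_2(m_2))$ passes every test.

By (a), both $\rho_i(K)$ assert $K$. By (c) and induction along the run, both $\rho_i(m)$ assert $m$ for each code $m$ of the run. At the last code this contradicts (b).
\end{proof}

Figure~\ref{fig:results} summarises the resulting picture.

\begin{figure}[t]
\centering
\begin{tabular}{l|l|l}
System or fragment & Provability & Reference\\\hline
\BV{} & NP-complete & \cite{Kahramanogullari2008}\\
Pomset logic & $\Sigma^p_2$-complete & \cite{Nguyen2023}\\
\MALL{} & PSPACE-complete & \cite{Lincoln1992}\\\hline
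\MAV{} lacking one of $\cpar$, $\cseq$, $\wwith$ & in PSPACE & Theorem~\ref{thm:main}\\
\MAV{}, and its fragment $\{\cpar,\cseq,\wwith\}$ & NEXPTIME-complete & Theorem~\ref{thm:main}\\
\MAVone{} without function symbols & NEXPTIME-hard & Corollary~\ref{cor:mav1}\\
Any logic between \MAV{} and $\mathsf{Coh}$ & NEXPTIME-hard & Theorem~\ref{thm:robust}\\
Three finite-state processes & undecidable & Theorem~\ref{thm:recursion}
\end{tabular}
\caption{The complexity of provability.}\label{fig:results}
\end{figure}

\section{Conclusion}

Adding \textit{seq} to linear logic with additives introduces imperfect information. The \textit{medial} rule lets a process commit to a choice while the branch on which the choice was based remains unresolved, and a short context forces two processes to do so independently. As a result, propositional \MAV{} is NEXPTIME-complete, which is the complexity previously attributed to the full first-order system with function symbols. For the same reason, a finite state space does not ensure decidability in the presence of recursion.

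The polynomial space bounds of~\cite{Horne2015,HTAC2019} would thus imply $\mathrm{PSPACE}=\mathrm{NEXPTIME}$, a collapse that is considered very unlikely although it has not been disproved. Our lower bounds use \textit{seq} with a compound left argument. They therefore do not apply to embeddings of process calculi that use only action prefixes, but a polynomial space bound for such embeddings now needs an argument of its own.

Some questions remain. Regarding semantics, Horne, Tiu, Aman and Ciobanu ask for a model theory or game semantics for their system. Theorem~\ref{thm:main} constrains the answer: unless $\mathrm{EXPTIME}=\mathrm{NEXPTIME}$, provability is not captured by a reachability game of perfect information with positions of polynomial size and efficiently recognisable moves. It would be interesting to find a complete model based on teams of players. Regarding applications, it is open which disciplines on sequential composition, more liberal than prefixing, exclude interrogations and restore decidability for recursive protocols.

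\end{document}
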